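\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\esc}{\mathrm{esc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newtheorem{question}[theorem]{Question}

\title{The Limits of Convex Obstacles: Optimal Walls and Universal Shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\hideLIPIcs

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
Pairwise disjoint convex obstacles never disconnect space, but they can form walls that are expensive to cross. Dumitrescu and T\'oth built such walls in the plane. Kisfaludi-Bak and Theocharous built them in $\Reals^3$ and used them to approximately realize every finite metric space. We determine how strong walls can be, and which of the standard obstacle shapes can realize all metrics.

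Our main result is that among $h$ disjoint convex obstacles in $\Reals^d$, $d\in\{2,3\}$, every point can get to Euclidean distance $1$ along a path of length $O(h^{1/(d+1)})$. This is tight, and the same bound holds in every fixed dimension for polytopes with $h$ facets in total. In the plane it closes the gap between $\Omega(h^{1/3})$ and $O(h^{1/2})$ left by Dumitrescu and T\'oth for the geodesic diameter of convex domains with convex holes and of triangulations. In $\Reals^3$ it shows that the walls of Kisfaludi-Bak and Theocharous are optimal.

We also prove a dichotomy for every family of boxes, ellipsoids and flat convex sets in $\Reals^3$ that is closed under translation and scaling. If its arbitrarily thin members face in a dense set of directions, then the family approximately realizes every finite metric space. Otherwise every metric it realizes has a cover by $O(1)$ trees with stretch $O(1)$, and expanders need distortion $\Omega(\log n)$. In particular, points amid disjoint axis-parallel boxes have constant-stretch spanners of linear size.
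\end{abstract}

\section{Introduction}

Obstacles that may bend or overlap can seal off a point completely. Obstacles that are convex, pairwise disjoint and fat change distances by only a constant factor~\cite{chew}. Between these extremes lie obstacles that are convex and disjoint but may be thin. Each of them is easy to walk around, yet together they can form a wall. This paper is about the limits of that phenomenon.

A \emph{collection of obstacles} in $\Reals^d$, $d\geq2$, is a finite set $\cT$ of pairwise disjoint compact convex sets. We write $\cF_\cT$ for the complement of their union, and $\dist_\cT(p,q)$ for the infimum of the lengths of curves from $p$ to $q$ in $\cF_\cT$. Since $\cF_\cT$ is open, it does not matter whether the curves are polygonal or just rectifiable. The Euclidean distance is $|pq|$. The \emph{escape distance} of $p\in\cF_\cT$ is
\[
\esc_\cT(p)=\inf\{\dist_\cT(p,q) : q\in\cF_\cT,\ |pq|\geq1\}.
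\]
Dumitrescu and T\'oth~\cite{DT} showed that among $h$ obstacles in the plane the escape distance is always $O(h^{1/2})$ and sometimes $\Omega(h^{1/3})$. To our knowledge this gap has remained open. In $\Reals^3$, the walls of Kisfaludi-Bak and Theocharous~\cite{KT} achieve $\Omega(h^{1/4})$, and a planar section gives the upper bound $O(h^{1/2})$.

\begin{question}\label{q:escape}
What is the largest possible escape distance among $h$ obstacles?
\end{question}

Walls have a striking consequence in three dimensions. A \emph{shape family} is a set $\cK$ of compact convex subsets of $\Reals^3$ that is closed under translation and positive scaling. A finite metric space $(X,\dist_X)$ is \emph{realized by $\cK$ with distortion $D$} if there are a collection of obstacles $\cT\subset\cK$ and a map $f:X\to\cF_\cT$ such that
\[
\dist_X(x,y)\leq\dist_\cT(f(x),f(y))\leq D\cdot\dist_X(x,y)\qquad\text{for all }x,y\in X.
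\]
We call $\cK$ \emph{universal} if it realizes every finite metric space with distortion $1+\eps$, for every $\eps>0$. The main theorem of~\cite{KT} states that equilateral triangles of arbitrary orientation are universal. Its authors asked about other shapes. They suspected that axis-parallel boxes are not universal, and that $1\times1\times n$ boxes only yield spaces of small doubling dimension.

\begin{question}\label{q:shapes}
Which shape families are universal, and what do the metrics of the other families look like?
\end{question}

\subsection{Our contribution}

Our main theorem answers \Cref{q:escape} in the plane and in space, and for polytopes in every dimension. Implied constants may depend on $d$.

\begin{theorem}\label{thm:escape}
Let $d\geq2$ and $h\geq1$.
\begin{enumerate}[(i)]
\item Let $\cT$ be a collection of obstacles in $\Reals^d$. Suppose that $d\leq3$ and $|\cT|\leq h$, or that $\cT$ consists of $d$-dimensional polytopes with at most $h$ facets in total. Then $\esc_\cT(p)=O(h^{1/(d+1)})$ for every $p\in\cF_\cT$.
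\item There are a collection $\cT$ of at most $h$ boxes and a point $p$ with $\esc_\cT(p)=\Omega(h^{1/(d+1)})$.
\end{enumerate}
\end{theorem}

The new part is (i), which makes no assumption on the sizes of the obstacles. Part (ii) extends the constructions of~\cite{DT,KT} to all dimensions. In~\cite{KT}, a fixed closed surface is turned into a wall of crossing cost $\sigma$ with $O(\sigma^4)$ triangles. By (i), no convex obstacles of any shape can lower the exponent $4$. In the plane we obtain tight bounds for three extremal problems studied in~\cite{DT}.

\begin{corollary}\label{cor:plane}
The worst-case ratio of the geodesic diameter to the Euclidean diameter is
\begin{enumerate}[(i)]
\item $\Theta(h^{1/3})$ for convex polygons with at most $h$ disjoint convex holes;
\item $\Theta(1+\min\{\Delta h^{2/3},h^{1/3}\})$ if, in addition, each hole has diameter at most $\Delta$ times that of the polygon;
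\item $\Theta(n^{1/3})$ for triangulations of $n$ points, with paths restricted to the edges.
\end{enumerate}
\end{corollary}

We answer \Cref{q:shapes} for families of \emph{elementary shapes}, by which we mean rectangular boxes, ellipsoids and flat (two-dimensional) convex sets, of any proportions and orientations. For a box or ellipsoid $K$ with axis lengths $s_1\geq s_2\geq s_3>0$, let $\nu_K$ be a unit vector along the shortest axis and let $\theta_K=s_3/s_2$. For a flat set, let $\nu_K$ be a unit normal and let $\theta_K=0$. A unit vector $u$ is a \emph{wall direction} of $\cK$ if for every $\delta>0$ some $K\in\cK$ has $\theta_K<\delta$ and has $\nu_K$ or $-\nu_K$ within distance $\delta$ of $u$. The wall directions form a closed set $W(\cK)\subset\sph^2$.

A \emph{$c$-tree cover} of a finite metric space $X$ is a set of at most $c$ trees on the vertex set $X$, with edges weighted by their distance in $X$, such that any $x,y\in X$ are joined in one of the trees by a path of length at most $c\cdot\dist_X(x,y)$.

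\begin{theorem}\label{thm:shapes}
Let $\cK$ be a shape family consisting of elementary shapes.
\begin{enumerate}[(i)]
\item If $W(\cK)=\sph^2$, then $\cK$ is universal.
\item If $W(\cK)\neq\sph^2$, then there is a constant $c=c(\cK)$ such that, for every collection $\cT\subset\cK$, every finite subspace of $(\cF_\cT,\dist_\cT)$ has a $c$-tree cover. Moreover, realizing an $n$-vertex cubic expander by $\cK$ requires distortion $\Omega(\log n)$.
\item The spaces $(\cF_\cT,\dist_\cT)$, $\cT\subset\cK$, have uniformly bounded doubling dimension if and only if $W(\cK)=\emptyset$.
\end{enumerate}
\end{theorem}

Thus forbidding an arbitrarily small cap of normal directions, together with its antipode, takes a family from realizing all metrics to realizing only metrics covered by a few trees. Both suspicions of~\cite{KT} follow.

\begin{corollary}\label{cor:boxes}
Any $n$ points amid disjoint axis-parallel boxes in $\Reals^3$ have an $O(1)$-tree cover, and hence an $O(1)$-spanner with $O(n)$ edges. The least distortion with which such boxes realize an $n$-vertex cubic expander is $\Theta(\log n)$. Among disjoint $1\times1\times n$ boxes of arbitrary orientation, $\dist_\cT(p,q)\leq4|pq|$ for all free points $p,q$.
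\end{corollary}

\subsection{Related work}

The upper bound of Dumitrescu and T\'oth~\cite{DT} follows a greedy path along which the distance from the starting point increases. They show that their analysis of this path is tight, so a better bound needs a different path. For holes of relative diameter at most $\Delta$ they prove $O(1+\min\{h^{3/4}\Delta,h^{1/2}\Delta^{1/2}\})$. The mechanism behind the lower bounds is that a tangential step of length $\ell$ gains only about $\ell^2$ in radius. It also drives the curvature game of Kohn and Serfaty~\cite{KS}.

Abam and Rezaei Seraji~\cite{AS} construct an $8\sqrt3$-spanner with $O(n\log^3n)$ edges amid axis-parallel boxes, and ask for sparser spanners and for other convex obstacles. Together with the existence of dense graphs of large girth, their result already implies that axis-parallel boxes are not universal. Our spanner has linear size and exists for every non-universal elementary family, but its stretch is a much larger constant.

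\Cref{thm:shapes}(ii) uses the theorem that string graphs are quasi-isometric to planar graphs, due to Davies~\cite{Davies} and independently to Chang, Conroy, Tan and Zheng~\cite{CCTZ}. Cutting a three-dimensional space into essentially planar slabs is also how J{\o}rgensen and Lang~\cite{JL} bound the Nagata dimension of three-dimensional Hadamard manifolds. Passing from coloured covers to trees is a standard technique; see~\cite{LS,BFN}.

\subsection{Overview of the proofs}

\noindent\textbf{Many potentials at once.}
For \Cref{thm:escape} we follow the whole geodesic ball as it grows, and record the maximum over it of each member of a $d$-parameter family of convex quadratic functions. Suppose that the ball stays inside the Euclidean unit ball for a time much longer than $1/\eta$. Then for most parameters and most times the maximum grows at rate at most $\eta$. We say that the maximizer is \emph{stuck}. The stuck (parameter, time) pairs have measure at least $1/\eta$.

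\smallskip\noindent\textbf{What one obstacle can do.}
A stuck point lies on an obstacle. That obstacle has diameter $O(\eta)$, since walking along a longer one would make enough progress by convexity of the function. It therefore determines the time up to $O(\eta)$. It must also be nearly perpendicular to the gradient, which confines the parameter to a tube of radius $O(\eta)$. So one obstacle accounts for measure $O(\eta^d)$, and there must be $\Omega(\eta^{-(d+1)})$ obstacles. In $\Reals^3$ a single convex body can be flat in many directions near its tips, but these contributions form a geometric series. The counting is similar in spirit to the contact-set argument of Alexandrov, Bakelman and Pucci.

\smallskip\noindent\textbf{Walls or flows.}
For \Cref{thm:shapes}, a flat obstacle whose normal is a wall direction can be imitated by many small members of $\cK$. If instead some $u$ is not a wall direction, we construct a flow that advances in direction $u$ and runs parallel to all thin obstacles. Projecting along the flow turns the paths in a slab into a string graph that captures their geodesic distances.

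\section{Escaping from convex disjoint obstacles}\label{sec:escape}

We first prove \Cref{thm:escape}(i). Put $p$ at the origin. Enlarge each obstacle slightly to a convex body that contains it in its interior, keeping the bodies disjoint from each other and from $p$. A polytope is enlarged by a homothety, so it keeps its number of facets. From now on $\cT$ denotes the enlarged collection.

Let $F$ be the complement of the union of the \emph{interiors} of the obstacles, and let $\rho$ be the shortest-path metric of $F$. Curves in $F$ avoid the original obstacles, so it suffices to find a short escape in $F$. Since $F$ is closed, shortest paths exist and the geodesic balls $G_t=\{x\in F:\rho(0,x)\leq t\}$ are compact. Note that $\partial K\subset F$ for every $K\in\cT$.

\begin{lemma}\label{lem:boundary}
Let $K\in\cT$ and $x\in\partial K$.
\begin{enumerate}[(a)]
\item If $y\in\partial K$ and $\Pi$ is a two-dimensional plane through $x$ and $y$, then $\rho(x,y)\leq2\,\diam(K\cap\Pi)$.
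\item If $K$ contains a point at distance at least $R$ from $x$, then some $y\in\partial K$ has $|xy|=R$ and $\rho(x,y)\leq2\pi R$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b), let $\Pi$ be a plane through $x$ and the given point. If $\Pi$ misses the interior of $K$, then $K\cap\Pi\subset\partial K$ and a segment works in both parts. Otherwise $\partial K\cap\Pi$ is the boundary curve of $K\cap\Pi$. Its length is at most $\pi\,\diam(K\cap\Pi)$, which gives (a).

For (b), intersect $K\cap\Pi$ with the disk of radius $R$ around $x$. The resulting convex set has perimeter at most $2\pi R$. Walk along its boundary from $x$ until the distance from $x$ first equals $R$. This walk stays on $\partial K$.
\end{proof}

\subsection{Stuck points}

Fix $\eta\in(0,1/200]$, and let $A=[2,3]^d$. For $a\in A$ define
\[
\varphi_a(x)=\langle a,x\rangle+\tfrac12|x|^2 .
\]
The gradient at $x$ is $g=a+x$, and $|g|>1$ whenever $|x|\leq1$. For all $y$ we have
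\begin{equation}\label{eq:taylor}
\varphi_a(y)-\varphi_a(x)=\langle g,y-x\rangle+\tfrac12|xy|^2 .
\end{equation}
A point $x\in F$ with $|x|\leq1$ is \emph{$a$-stuck} if
\[
\varphi_a(y)-\varphi_a(x)\leq\eta\,\rho(x,y)\qquad\text{for all }y\in F\text{ with }\rho(x,y)\leq1 .
\]

\begin{lemma}\label{lem:many}
Let $t^*=(4\sqrt d+2)/\eta$, and suppose that $G_{t^*}$ lies in the closed unit ball. Then there is a closed set $Z\subset A\times\Reals$ of Lebesgue measure at least $1/\eta$ such that for each $(a,t)\in Z$ some $a$-stuck point $x$ has $\rho(0,x)=t$.
\end{lemma}
\begin{proof}
For $0\leq t\leq t^*$ let $M_a(t)=\max_{G_t}\varphi_a$. For $s\geq t$, every point of $G_s$ is within distance $s-t$ of $G_t$, so $M_a(t)$ is continuous in $(a,t)$. It is non-decreasing in $t$, with $M_a(0)=0$ and $M_a(t^*)\leq4\sqrt d$. Call $(a,t)$ \emph{slow} if
\[
M_a(s)-M_a(t)\leq\eta(s-t)\qquad\text{for all }s\in[t,t^*].
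\]
Let $Z$ be the closed set of slow pairs with $t\leq t^*-1$.

Fix $a$, and apply Riesz's rising sun lemma to $M_a(t)-\eta t$. It shows that the times that are not slow form disjoint intervals, over each of which $M_a$ increases by at least $\eta$ times the length of the interval. These intervals thus have total length at most $4\sqrt d/\eta$. As $A$ has volume $1$, the measure of $Z$ is at least $t^*-1-4\sqrt d/\eta\geq1/\eta$.

Let $(a,t)\in Z$, and let $x$ maximize $\varphi_a$ over $G_t$. The point $x$ is the midpoint of arbitrarily short segments in $F$; if $x$ is on an obstacle, take them in a supporting hyperplane. By strict convexity, $\varphi_a$ is larger at an endpoint of each such segment than at $x$. Hence $\rho(0,x)<t$ is impossible, and $\rho(0,x)=t$. Finally, if $\rho(x,y)\leq1$, then
\[
\varphi_a(y)\leq M_a(t+\rho(x,y))\leq\varphi_a(x)+\eta\,\rho(x,y).\qedhere
\]
\end{proof}

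\begin{lemma}\label{lem:stuck}
Let $x$ be $a$-stuck and $g=a+x$. Then $x\in\partial K$ for some $K\in\cT$, and:
\begin{enumerate}[(a)]
\item $\langle g,v\rangle\leq\eta|v|$ whenever the ray from $x$ in direction $v$ avoids the interior of $K$;
\item $\diam(K)\leq32\eta$;
\item $|\langle g,y-x\rangle|\leq\eta\,\rho(x,y)$ for all $y\in\partial K$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a short segment from $x$ in direction $v$ lies in $F$, then \eqref{eq:taylor} gives $\langle g,v\rangle\leq\eta|v|$. This inequality fails for $v=g$, so $x$ lies on the boundary of an obstacle $K$. The other obstacles are at positive distance from $x$, and (a) follows.

For $y\in K\setminus\{x\}$, the ray from $x$ in direction $x-y$ avoids the interior of $K$, because otherwise $x$ would be an interior point. By (a),
\begin{equation}\label{eq:support}
\langle g,y-x\rangle\geq-\eta|xy|\qquad\text{for all }y\in K.
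\end{equation}
Suppose that $K$ contains a point at distance at least $R=16\eta$ from $x$. Take $y$ from \Cref{lem:boundary}(b), and note that $\rho(x,y)\leq2\pi R\leq1$. By \eqref{eq:taylor} and \eqref{eq:support},
\[
\tfrac12R^2-\eta R\leq\varphi_a(y)-\varphi_a(x)\leq2\pi\eta R .
\]
This gives $R<15\eta$, a contradiction, and proves (b).

Now every $y\in\partial K$ has $\rho(x,y)\leq64\eta\leq1$ by \Cref{lem:boundary}(a). So \eqref{eq:taylor} gives $\langle g,y-x\rangle\leq\eta\rho(x,y)$. Together with \eqref{eq:support} this proves (c).
\end{proof}

\subsection{The contribution of a single obstacle}

For $K\in\cT$, let $Z_K$ be the set of pairs $(a,\rho(0,x))$, where $a\in A$ and $x\in\partial K$ is $a$-stuck.

\begin{lemma}\label{lem:one}
The outer measure of $Z_K$ is $O(k\eta^d)$ if $K$ is a polytope with $k$ facets, and $O(\eta^d)$ if $d\leq3$.
\end{lemma}
\begin{proof}
We may assume $Z_K\neq\emptyset$, so that $L:=\diam(K)\leq32\eta$. By \Cref{lem:boundary}(a), the values $\rho(0,x)$ for $x\in\partial K$ lie in an interval of length $64\eta$. We will also use the following observation.

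\smallskip\noindent
$(\ast)$ Fix a line. The parameters $a\in A$ for which $a+x$ is within distance $O(\eta)$ of that line, for some $x\in K$, lie in a cylinder of radius $O(\eta)$. They therefore have measure $O(\eta^{d-1})$.

\smallskip
Below, $x\in\partial K$ is $a$-stuck and $g=a+x$.

\smallskip\noindent\textbf{Polytopes.}
Let $x$ lie on a facet with normal $\nu$. By \Cref{lem:stuck}(a), applied to the directions parallel to that facet, $g$ is within distance $\eta$ of the line $\Reals\nu$. By $(\ast)$, each facet contributes measure $O(\eta^{d-1}\cdot\eta)$.

\smallskip\noindent\textbf{Convex bodies in the plane.}
Choose $y_0,y_1\in K$ with $|y_0y_1|=L$, and let $e=(y_1-y_0)/L$. By \Cref{lem:stuck}(c) and \Cref{lem:boundary}(a), we have $|\langle g,y_i-x\rangle|\leq2\eta L$ for $i=0,1$. Hence, in any dimension,
\begin{equation}\label{eq:axis}
|\langle g,e\rangle|\leq4\eta .
\end{equation}
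For $d=2$ this puts $g$ within distance $4\eta$ of the line $e^\perp$, and $(\ast)$ finishes the proof.

\smallskip\noindent\textbf{Convex bodies in $\Reals^3$.}
For $0\leq s\leq L$ let $K_s=\{y\in K:\langle y-y_0,e\rangle=s\}$. These sections cover $K$. For $y\in K_s$, expanding $|yy_1|^2\leq L^2$ gives
\begin{equation}\label{eq:tip}
|yy_0|^2\leq2Ls .
\end{equation}
By symmetry it suffices to count stuck points $x\in K_s$ with $s\leq L/2$. The section $K_0=\{y_0\}$ gives a single value of $\rho(0,x)$ and contributes measure zero. For $j\geq2$ let $s_j=2^{-j}L$. We bound the contribution of the points with $s\in[s_j,2s_j]$.

Let $w_s(v)=\max_{y,y'\in K_s}\langle v,y-y'\rangle$, and let $D_s=\diam(K_s)=\max_{|v|=1}w_s(v)$. Since $K$ is convex, $s\mapsto w_s(v)$ is concave and non-negative on $[0,L]$. For $s_j\leq s\leq2s_j\leq L/2$ this yields
\[
w_s(v)\geq\frac{L-s}{L-s_j}\,w_{s_j}(v)\geq\tfrac12w_{s_j}(v)
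\qquad\text{and}\qquad
w_{s_j}(v)\geq\frac{s_j}{s}\,w_s(v)\geq\tfrac12w_s(v).
\]
In particular $D_s\leq2D_{s_j}$. The function $\langle g,\cdot\rangle$ attains its extremes over $K_s$ at points of $\partial K$. So \Cref{lem:stuck}(c) and \Cref{lem:boundary}(a), applied in the plane of $K_s$, give $w_s(g)\leq4\eta D_s$. Let $e_j\perp e$ be the unit direction of a diameter of $K_{s_j}$. Then
\[
|\langle g,e_j\rangle|\,D_{s_j}\leq w_{s_j}(g)\leq2w_s(g)\leq8\eta D_s\leq16\eta D_{s_j}.
\]
Here $D_{s_j}>0$, since $K$ has interior points. Together with \eqref{eq:axis}, this puts $g$ within distance $17\eta$ of the line through the origin perpendicular to $e$ and $e_j$. By $(\ast)$, the parameter $a$ lies in a set of measure $O(\eta^2)$ that depends only on $j$.

Next we bound the range of $\rho(0,x)$. Let $R=\sqrt{2Ls}=O(2^{-j/2}\eta)$, and take a plane $\Pi$ through $y_0$, $y_1$ and $x$. If $\Pi$ misses the interior of $K$, then $\rho(y_0,x)=|y_0x|\leq R$. Otherwise $x$ is an endpoint of the chord $K_s\cap\Pi$. By \eqref{eq:tip}, the part of $K\cap\Pi$ that this chord cuts off on the side of $y_0$ lies in a disk of radius $R$. Walking along its boundary, away from the chord, shows that $\rho(y_0,x)\leq2\pi R$. Thus $\rho(0,x)$ is within $O(2^{-j/2}\eta)$ of $\rho(0,y_0)$.

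The total measure is $\sum_{j\geq2}O(\eta^2\cdot2^{-j/2}\eta)=O(\eta^3)$.
\end{proof}

\subsection{The construction and the proof of \Cref{thm:escape}}\label{sec:construction}

\begin{proof}[Proof of \Cref{thm:escape}(i)]
Suppose that $G_{t^*}$ lies in the closed unit ball. By \Cref{lem:many,lem:stuck}, the sets $Z_K$ cover a set of measure at least $1/\eta$. \Cref{lem:one} gives $1/\eta\leq Ch\eta^d$ for some $C=C(d)$. This is false for $\eta=c\,h^{-1/(d+1)}$ if $c=c(d)$ is small enough. For that $\eta$, the ball $G_{t^*}$ leaves the unit ball, and so $\esc_\cT(p)\leq t^*=O(h^{1/(d+1)})$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:escape}(ii)]
Escape distances are at least $1$, so we may assume that $h$ is large. Let $\ell>0$ be small, and let $N$ be a maximal set of unit vectors with pairwise angles at least $\ell$. Then $|N|=O(\ell^{1-d})$. Greedily colour $N$ with the residues modulo some $m=O(1)$, so that vectors of the same colour make an angle larger than $8\sqrt d\,\ell$.

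Put $r_i=\frac14(1+9d\ell^2)^i$, and let $k=\Theta(\ell^{-2})$ be the largest integer with $r_{mk}\leq1/2$. For $u\in N$, let $Q_u$ be a $(d-1)$-cube of side $8\ell$ centred at the origin of $u^\perp$. For each $0\leq i<mk$ and each $u\in N$ of colour $i\bmod m$, place the obstacle $r_i(u+Q_u)$. Its points have norm in $[r_i,r_{i+1})$ and make an angle of at most $4\sqrt d\,\ell$ with $u$. So the $k|N|=O(\ell^{-(d+1)})$ obstacles are disjoint, and we may thicken them slightly to boxes.

Consider a free curve from the origin to the unit sphere. For $0\leq j<k$, take its portion between the first visits to the spheres of radii $r_{mj}$ and $r_{m(j+1)}$. Suppose that this portion is shorter than $\ell/8$. Then all its points make an angle of at most $\ell$ with its first point, and hence at most $2\ell$ with some $u\in N$. Let $i\in[mj,m(j+1))$ match the colour of $u$. The value of $\langle u,\cdot\rangle$ is at most $r_i$ at the start of the portion, and at least $r_{i+1}\cos2\ell\geq r_i$ at its end. Since $\tan2\ell\leq4\ell$, the curve lies in $r_i(u+Q_u)$ when this value equals $r_i$, a contradiction.

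The curve therefore has length at least $k\ell/8=\Omega(1/\ell)$. It remains to choose $\ell=\Theta(h^{-1/(d+1)})$.
\end{proof}

\section{Realizing metrics with prescribed shapes}\label{sec:shapes}

In this section $d=3$, and $\cK$ is a shape family consisting of elementary shapes.

\subsection{Simulating flat obstacles}

The next lemma adapts the flat wall of~\cite{KT} to a prescribed shape.

\begin{lemma}\label{lem:simulate}
Let $\cT$ be a collection of flat obstacles whose normals lie in $W(\cK)$. Let $X\subset\cF_\cT$ be finite and let $\eps>0$. Then there is a collection $\cT'\subset\cK$ with $X\subset\cF_{\cT'}$ such that $|\dist_{\cT'}(x,y)-\dist_\cT(x,y)|\leq\eps$ for all $x,y\in X$.
\end{lemma}
\begin{proof}
For each pair $x,y\in X$, fix a path in $\cF_\cT$ of length at most $\dist_\cT(x,y)+\eps$. Let $\sigma$ exceed the lengths of all these paths. Choose $\tau>0$ with $6\tau|\cT|\leq\eps$, so small that the closed $4\tau$-neighbourhoods of the obstacles are disjoint from each other, from $X$ and from the fixed paths.

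\smallskip\noindent\textbf{The wall.}
Fix $T\in\cT$. Take $\delta\in(0,1/100]$ with $\delta\cdot\diam(T)<\tau$ and $\tau/(400\delta)>\sigma$. Choose $K\in\cK$ with $\theta_K<\delta/2$ and with $\pm\nu_K$ within distance $\delta$ of a unit normal of $T$. Scale $K$ to diameter at most $\tau$.

Call $\nu_K$ vertical, and measure heights from a point of $T$. All points of $T$ have height in $(-\tau,\tau)$. Let $S$ be the closed $\tau$-neighbourhood of the vertical projection of $T$ in the horizontal plane. The prism $P=S\times[-\tau,\tau]$ contains $T$ in its interior and lies within distance $3\tau$ of $T$.

Let $r\leq\tau$ be the inradius of the vertical projection of $K$, which we call its shadow. The vertical extent of $K$ is $2\theta_Kr$. Fix $w$ with $2\theta_Kr<w<\delta r$. By John's theorem, the shadow contains an ellipse $E$ and is contained in the concentric copy of $E$ that is twice as large. The semi-axes $\alpha\geq\beta$ of $E$ satisfy $\beta\geq r/2$. Use horizontal coordinates along these axes.

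Between heights $-\tau$ and $\tau$ we stack at least $\tau/(100w)$ blocks, each made of $100$ horizontal layers of thickness $w$. Index the layers of a block by $(i,j)\in\{0,\dots,9\}^2$. In the interior of layer $(i,j)$, place translates of $K$ whose ellipses are centred at the points of
\[
(5\alpha\mathbb Z+i\alpha/2)\times(5\beta\mathbb Z+j\beta/2).
\]
These translates are pairwise disjoint. We put into $\cT'$ those that meet $P$. They lie within distance $4\tau$ of $T$.

We claim that every curve in $P\cap\cF_{\cT'}$ that joins the two bases of $P$ is longer than $\sigma$. Consider a subarc that crosses one block. The horizontal coordinates of its first point differ by at most $\alpha/4$ and $\beta/4$ from those of an ellipse centre in this block. The disk of radius $\beta/2$ around the projection of that point therefore lies in the ellipse, and hence in the shadow of a translate $K'$. If the subarc were shorter than $\beta/2$, it would pass from below $K'$ to above $K'$ while projecting into that shadow. It would then meet $K'$ at a point of $P$, which is impossible. So each block costs at least $r/4$, and the total is at least $\tau r/(400w)>\sigma$.

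\smallskip\noindent\textbf{Comparing distances.}
We build such a wall for every $T\in\cT$. The fixed paths avoid $\cT'$, so $\dist_{\cT'}\leq\dist_\cT+\eps$ on $X$.

Conversely, let $\gamma$ be a path in $\cF_{\cT'}$ of length at most $\sigma$ between two points of $X$. We process the prisms one by one. If the current path meets $P$, let $p$ and $q$ be its first and last points in $P$. We replace the portion between them by a path on $\partial P$, as follows.
\begin{itemize}
\item Suppose that the portion stays in the open cylinder $\mathrm{int}(S)\times\Reals$. Then $p$ and $q$ lie on bases of $P$. They lie on the same base, because otherwise a subarc of $\gamma$ would join the two bases within $P$. We use the segment $pq$.
\item Otherwise the portion contains a point $s\in\partial S\times\Reals$. There is a path on $\partial P$ from $p$ to $q$ whose horizontal moves follow the projections of the segments $ps$ and $sq$, and whose vertical moves total at most $6\tau$. We use this path.
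\end{itemize}
The new portion misses the other prisms, so every subarc inside an unprocessed prism is still a subarc of $\gamma$. The final path avoids the interiors of all prisms and hence lies in $\cF_\cT$. Its length exceeds that of $\gamma$ by at most $6\tau|\cT|\leq\eps$.
\end{proof}

\subsection{Detours, flows, clusters}

The next lemma is the reason for restricting to elementary shapes.

\begin{lemma}\label{lem:detour}
Let $K$ be an elementary shape, let $U\supset K$ be open and convex, and let $p,q\in U\setminus K$. If $q-p\perp\nu_K$, then $p$ and $q$ are joined in $U\setminus K$ by a curve of length at most $4|pq|$. If $\theta_K>0$, they are always joined in $U\setminus K$ by a curve of length at most $4|pq|/\theta_K$.
\end{lemma}
\begin{proof}
We may assume that the segment $pq$ meets $K$. If $K$ is flat, only the first claim applies. The segment then lies in the plane of $K$, and we push it slightly off that plane.

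Otherwise, dilate $K$ slightly about its centre, so that it still lies in $U$ and misses $p$ and $q$. It suffices to join the two ends of the resulting chord along the boundary of the dilated body. We again call this body $K$ and these ends $p$ and $q$.

Let $K$ be a box. If $p$ and $q$ lie on the same face or on adjacent faces, a path of length at most $2|pq|$ joins them on those faces. Suppose that they lie on opposite faces, perpendicular to axis $i$. Then $|pq|\geq s_i$, and going via a face perpendicular to another axis $j$ costs at most $|pq|+2s_j$. For $i\neq3$ we take $j=3$ and get $3|pq|$. For $i=3$, which is impossible when $q-p\perp\nu_K$, we take $j=2$ and get $3|pq|/\theta_K$.

Let $K$ be an ellipsoid. In suitable coordinates it is the image of the unit ball under $\Lambda=\mathrm{diag}(s_1,s_2,s_3)/2$. Let $p',q'$ be the preimages of $p,q$, and let $v$ be the unit direction of $q'-p'$. Choose a unit vector $v'\perp v$ in the span of the last two axes, taking it along the last axis if $q-p\perp\nu_K$. The plane through $p'$ spanned by $v$ and $v'$ meets the unit sphere in a circle. The shorter arc from $p'$ to $q'$ has length at most $\frac\pi2|p'q'|$, so its image has length at most
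\[
\tfrac\pi2|p'q'|\,(|\Lambda v|+|\Lambda v'|)=\tfrac\pi2|pq|\,(1+|\Lambda v'|/|\Lambda v|).
\]
The last ratio is always at most $1/\theta_K$, and it is at most $1$ if $q-p\perp\nu_K$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $u\in\sph^2\setminus W(\cK)$. There is a constant $c_1$ such that every collection $\cT\subset\cK$ admits a continuous map $\Psi:\Reals^3\to u^\perp$ with the following property. If $p,q\in\cF_\cT$ and $\Psi(p)=\Psi(q)$, then $\dist_\cT(p,q)\leq c_1|\langle u,p-q\rangle|$.
\end{lemma}
\begin{proof}
There is a $\delta\in(0,1)$ such that each $K\in\cK$ has $\theta_K\geq\delta$, or has both $\nu_K$ and $-\nu_K$ at distance at least $\delta$ from $u$. In the first case put $v_K=u$. Otherwise let $u'$ be the projection of $u$ to $\nu_K^\perp$, note that $|u'|=\frac12|u-\nu_K|\,|u+\nu_K|\geq\delta/2$, and put $v_K=u'/|u'|^2$. In both cases $\langle v_K,u\rangle=1$ and $|v_K|\leq2/\delta$. By \Cref{lem:detour}, a segment in direction $v_K$ can be rerouted around $K$ at the cost of a factor $4/\delta$.

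For $K\in\cT$, choose smooth functions $\chi_K:\Reals^3\to[0,1]$ with disjoint compact supports, such that $\chi_K=1$ on an open convex set $U_K\supset K$. The smooth vector field
\[
V=u+\sum_{K\in\cT}\chi_K\cdot(v_K-u)
\]
satisfies $\langle V,u\rangle=1$ and $|V|\leq2/\delta$. Its flow exists for all times, and each flow line meets the plane $u^\perp$ exactly once. Let $\Psi(x)$ be the point where the flow line through $x$ does so. The map $\Psi$ is continuous.

If $\Psi(p)=\Psi(q)$, then $p$ and $q$ are joined by an arc of a flow line of length at most $(2/\delta)|\langle u,p-q\rangle|$. Within $U_K$ this arc is straight, with direction $v_K$. Since $K$ has positive distance from the complement of $U_K$, the arc meets the obstacles in finitely many segments. Extend each of them slightly and reroute it within $U_K\setminus K$. This proves the lemma with $c_1=8/\delta^2$.
\end{proof}

A \emph{string graph} is the intersection graph of a family of path-connected subsets of the plane. Davies~\cite[Theorem~1.1]{Davies} proved that the metric of every finite string graph is within absolute constant factors of the metric of a planar graph on the same vertices; see also~\cite{CCTZ}. Planar graphs have Nagata dimension at most $2$ with a universal constant~\cite[Theorem~2]{JL}. We use the following consequence, which is a special case of~\cite[Theorem~1.2]{Davies}.

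\begin{theorem}[\cite{Davies,JL}]\label{thm:string}
There is an absolute constant $c_0$ with the following property. The vertices of any finite string graph $H$ can be covered by sets, each given one of three colours, such that two vertices in the same set are at distance at most $c_0$ in $H$, and different sets of the same colour are at distance more than $2$ in $H$.
\end{theorem}

\begin{lemma}\label{lem:clusters}
Suppose that $W(\cK)\neq\sph^2$. There is a constant $c_2\geq1$ such that, for every collection $\cT\subset\cK$, every finite $X\subset\cF_\cT$ and every $r>0$, the set $X$ can be covered by clusters of six colours with these properties, all with respect to $\dist_\cT$:
\begin{enumerate}[(a)]
\item each cluster has diameter at most $c_2r$;
\item different clusters of the same colour are at distance more than $r$;
\item any two points at distance at most $r$ lie in a common cluster.
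\end{enumerate}
\end{lemma}
\begin{proof}
Take $u$ and $\Psi$ as in \Cref{lem:flow}, and call $\langle u,x\rangle$ the height of $x$. For $k\in\mathbb Z$, let $X_k$ consist of the points of $X$ with height in $[4rk,4rk+5r]$. For each pair $x,y\in X_k$ with $\dist_\cT(x,y)\leq r$, allowing $x=y$, choose a free path $\gamma_{xy}$ of length at most $2r$ that joins them. Let $H_k$ be the intersection graph of the plane curves $\Psi(\gamma_{xy})$.

The paths chosen for $X_k$ lie in a slab of height $7r$. If two of them are adjacent in $H_k$, then by \Cref{lem:flow} they come within geodesic distance $7c_1r$ of each other. So any two of their endpoints are within distance $(7c_1+4)r$.

Apply \Cref{thm:string} to $H_k$. Each resulting set of paths defines a cluster, namely the set of their endpoints. Colour the cluster by the colour of that set together with the parity of $k$. Then (a) holds with $c_2=(c_0+1)(7c_1+4)$. Property (c) holds because any two points at distance at most $r$ lie in a common $X_k$.

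For (b), two clusters of the same colour with different values of $k$ differ in height by at least $3r$. Suppose that two clusters with the same $k$ contain points $x$ and $y$ at distance at most $r$. Then $\Psi(\gamma_{xy})$ meets a curve from each of the two sets. These sets are at distance at most $2$ in $H_k$, so they have different colours.
\end{proof}

\subsection{The proof of \Cref{thm:shapes}}

\begin{proof}
\textbf{(i)} By the main theorem of~\cite{KT}, any finite metric space can be realized with distortion arbitrarily close to $1$ by disjoint triangles. All their normals lie in $W(\cK)=\sph^2$. Apply \Cref{lem:simulate} with an error that is small compared with the minimum distance, and rescale.

\smallskip\noindent\textbf{(ii), tree covers.}
Fix an integer $q$ with $2^q\geq6c_2$. Apply \Cref{lem:clusters} at every scale $r=2^i$ between the minimum distance of $X$ and twice its diameter. We build one tree for each colour and each residue of $i$ modulo $q$, so there are $6q$ trees.

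Start with the forest of singletons, each its own root, and go through the scales of the chosen residue in increasing order. We maintain that, after scale $r$, every vertex is within tree distance $2c_2r$ of its root. Just before scale $r$, this distance is at most $2c_2r/2^q\leq r/3$. By property (b), no current tree meets two clusters of the chosen colour at scale $r$. For each such cluster, merge the trees that meet it by joining all their roots to one of these roots. A new edge has length at most $c_2r+2r/3$. Distances to the root are then at most $c_2r+r\leq2c_2r$, as required. At the end, join the remaining trees arbitrarily.

For distinct $x,y\in X$, take the scale $r$ with $r/2<\dist_\cT(x,y)\leq r$. By property (c), the two points share a cluster at this scale. In the corresponding tree their distance is at most $4c_2r\leq8c_2\dist_\cT(x,y)$.

\smallskip\noindent\textbf{(ii), expanders.}
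Let $G$ be a cubic graph on $n$ vertices in which every set $S$ of at most $n/2$ vertices has at least $\kappa|S|$ neighbours outside $S$, for a fixed $\kappa>0$. By expansion, any two sets of at least $n/20$ vertices are within distance $k=k(\kappa)$ in $G$. Suppose that $G$ is realized with distortion $D$, and apply \Cref{lem:clusters} with $r=kD$.

The clusters of some colour cover at least $n/6$ vertices. If each had fewer than $n/20$ vertices, we could split them into two groups that each cover at least $n/20$ vertices. The groups would be within geodesic distance $kD=r$, contradicting property (b). So some cluster has at least $n/20$ vertices. Since $G$ is cubic, two of them are at distance $\Omega(\log n)$ in $G$. Property (a) gives $c_2kD=\Omega(\log n)$.

\smallskip\noindent\textbf{(iii)}
If $W(\cK)=\emptyset$, then $\theta:=\inf_{K\in\cK}\theta_K$ is positive, by compactness of $\sph^2$. Rerouting the segment $pq$ around each obstacle with \Cref{lem:detour} gives
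\begin{equation}\label{eq:stretch}
|pq|\leq\dist_\cT(p,q)\leq(4/\theta)\,|pq| .
\end{equation}
So the free space is bi-Lipschitz to a subset of $\Reals^3$, and its doubling dimension is bounded in terms of $\theta$.

If $u\in W(\cK)$, we use a stack of plates as in~\cite{AS}. Place $n$ points very close together on a line in direction $u$. Between consecutive points put a unit disk that is perpendicular to the line and centred on it. All pairwise geodesic distances are then arbitrarily close to $2$. By \Cref{lem:simulate}, the family $\cK$ realizes the uniform metric on $n$ points with distortion $1+\eps$, for all $n$ and $\eps$. Hence the doubling dimension is unbounded.
\end{proof}

\section{Consequences for polygonal domains and boxes}

\begin{proof}[Proof of \Cref{cor:plane}]
Scale the outer polygon $P_0$ to diameter $1$. Its perimeter is at most $\pi$, so for the upper bounds it suffices to connect each interior point $p$ of the domain to $\partial P_0$. \Cref{thm:escape}(i) does so with length $O(h^{1/3})$. The matching lower bound is in~\cite{DT}. This proves (i). Part (iii) follows from~\cite[Theorem~3]{DT}, which states that the worst-case ratios in (i) and (iii) have the same order of growth.

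For (ii) we combine our bound with a line-selection argument from~\cite{DT}. Let $k=\lceil h^{1/3}\rceil$, and consider the vertical lines at distances $2\Delta,4\Delta,\dots,2k\Delta$ to the right of $p$. Each hole meets at most one of them, so one of them meets at most $h/k$ holes. Choose such a line on each of the four sides of $p$. The four lines bound a rectangle of diameter $O(k\Delta)$.

By \Cref{thm:escape}(i) and scaling, a path of length $O(k\Delta h^{1/3})$ from $p$ reaches one of these lines or $\partial P_0$. Following that line to $\partial P_0$, with detours around the holes, costs $O(1+\Delta h/k)$. The total is $O(1+\Delta h^{2/3})$.

For the lower bound, take the planar construction of \Cref{sec:construction}. Its obstacles have diameter $O(\ell)$, where $\ell=\Theta(h^{-1/3})$. Scale it by a small constant times $\min\{1,\Delta/\ell\}$, and place it at the centre of a square of diameter $1$. Reaching the boundary from the centre then costs $\Omega(\min\{1/\ell,\Delta/\ell^2\})$.
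\end{proof}

\begin{proof}[Proof of \Cref{cor:boxes}]
Axis-parallel boxes have exactly six wall directions, so \Cref{thm:shapes}(ii) applies. The union of the trees is the required spanner. The lower bound for expanders is tight, because the proof of \Cref{thm:shapes}(iii) realizes uniform metrics and an expander has diameter $O(\log n)$. A $1\times1\times n$ box has $\theta_K=1$, so the last claim is \eqref{eq:stretch}.
\end{proof}

As in~\cite[Section~5]{KT}, approximate shortest paths~\cite{HP} and the approximation scheme for doubling metrics~\cite{BGK} now give a PTAS for TSP amid any family of boxes without wall directions.

\section{Conclusion}

We have determined the worst-case escape distance among disjoint convex obstacles in two and three dimensions, and classified the universal families of boxes, ellipsoids and flat convex sets. Three questions remain.

For $d\geq4$, our tight bound counts facets. Does it hold for $h$ arbitrary convex obstacles? Only the proof of \Cref{lem:one} uses the restriction on the dimension.

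Does the dichotomy extend to all convex shapes? A long tetrahedron can have a square cross-section in the middle and still be arbitrarily flat near its ends, and \Cref{lem:detour} does not cover such bodies.

Finally, the hardness proof for TSP in~\cite{KT} rests on universality, which axis-parallel boxes lack. Does TSP amid disjoint axis-parallel boxes admit a PTAS?

\end{document}
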